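\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\wt}{wt}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\overline{\mathcal H}}
\newcommand{\cD}{\mathcal D}
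\newcommand{\cE}{\mathcal E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bl}{\mathbf l}

\numberwithin{equation}{section}

\begin{document}

\title{Extremal weights in the cohomology of multivariable current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=\C[x_1,\dots,x_d]$. The cohomology of the current algebra $\mathfrak{sl}_2\otimes A$ relative to $\mathfrak{sl}_2$ is graded by weights in $\N^d$. We prove that every weight occurring in degree $N$ is a sum of $N$ distinct nonzero vectors of $\N^d$, and we determine the least total weight in each even degree for all $d\ge2$. For $d=2$ this confines the weights of degree $N$ to a convex polygon, and we compute the cohomology on the whole boundary of that polygon, for every $N$. There it vanishes in odd degrees and is spanned by products of classes of degree two in even degrees. This proves Feigin's conjecture for $\mathfrak{sl}_2\otimes\C[x_1,x_2]$ at all extremal weights. We do not settle the conjecture at interior weights.
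\end{abstract}

\maketitle
\thispagestyle{empty}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cohomology of current algebras appears in several parts of mathematics and physics. For matrices of large size it is described by cyclic homology \cite{LQ84, Tsy83}. For truncated polynomial coefficients it explains Macdonald's constant term identities \cite{FGT08}. In supersymmetric gauge theory it counts protected local operators \cite{CY13, Kha26}.

When the coefficients are functions on a smooth affine curve, this cohomology is well understood. Garland and Lepowsky \cite{GL76} treated the affine line, and Teleman \cite{Tel98} treated general curves. Much less is known in two or more variables. For a simple Lie algebra $\g$ and a commutative algebra $A$, cyclic homology produces classes in the cohomology of $\g\otimes A$, and we call the polynomials in these classes \emph{tautological}. Loday suggested that these classes generate the cohomology freely. Teleman \cite{Tel03} showed that this fails already for $\mathfrak{sl}_2\otimes\C[x_1,x_2]$. Feigin's weaker conjecture asserts that, for smooth $A$, every class is tautological. In \cite{Tel03}, Teleman records that this is open even for $A=\C[x_1,x_2]$, and that he knows of no conjectural description of the relations among tautological classes.

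Recent work deals with neighbouring algebras. Chang and Lin \cite{CL23} found a non-tautological class for $\mathfrak{sl}_2$ with coefficients in a polynomial \emph{super}algebra (see \cite{Cha26} for its relation to Feigin's conjecture). Khan \cite{Kha26} computed the whole relative cohomology of $\mathfrak{sl}_2\otimes\C[x_1,x_2]/(x_2^2)$. For $\mathfrak{sl}_2\otimes\C[x_1,x_2]$ itself we know of no proof or counterexample.

The aim of this paper is to find the lowest weights at which the cohomology of $\mathfrak{sl}_2\otimes\C[x_1,\dots,x_d]$ occurs and, for $d=2$, to compute it at those weights. In one variable, Garland and Lepowsky place the cohomology of $t\,\mathfrak{sl}_2[t]$ of degree $N$ in weight $1+2+\dots+N$. In Theorem~\ref{thm:vanishing} we prove an analogue in $d$ variables: each weight of degree $N$ is the sum of the exponents of $N$ \emph{distinct} nonconstant monomials, even though a cochain may use every monomial three times. For even $N$ the resulting bound on the total weight is attained (Corollary~\ref{cor:sharp}). The bound also yields relations among tautological classes in every degree (see Example~\ref{eg:cubic}).

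For $d=2$, the weights of degree $N$ therefore lie in a convex polygon. In Theorem~\ref{thm:main} we give an explicit basis of the relative homology at every weight on its boundary, and we prove that all the cohomology at these weights is tautological. This includes the component of least possible total weight in each degree $N$. For even $N$ that component is an exterior power of a space of binary forms (Corollary~\ref{cor:lowest}). Our result is a partial one as regards Feigin's conjecture: it covers all degrees, but not the weights in the interior of the polygon.

The proof filters the Chevalley--Eilenberg complex by convex lattice paths, so that the theorem of Garland and Lepowsky can be applied on each ray of $\N^d$ separately. Such paths play a similar role in the complex of Hutchings and Sullivan \cite{HS06} and in the basis of the elliptic Hall algebra of Burban and Schiffmann \cite{BS12}, although we use no result of those papers. The leading term of an extremal class satisfies one linear condition at each corner of its path. We solve these conditions by means of the theorem of Buchsbaum and Eisenbud \cite{BE77} on Pfaffian ideals. This gives an upper bound, which we then match by evaluating tautological classes on explicit cycles.

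\subsection*{Organization of the paper}

Section~\ref{s:notation} contains the notation and the classical results that we quote. In Section~\ref{s:shapes} we introduce the filtration and prove the vanishing theorem. Section~\ref{s:harmonic} solves a problem about products of harmonic polynomials, and Section~\ref{s:corners} uses the solution to bound the extremal homology from above. In Section~\ref{s:pfaffians} we obtain the lower bound. Section~\ref{s:main} contains the main result (Theorem~\ref{thm:main}), followed by some consequences and examples.

\section{Notation and Preliminaries} \label{s:notation}

\subsection{Notation} \label{ss:notation}

All vector spaces are complex, and $\N=\{0,1,2,\dots\}$. Let $\g=\mathfrak{sl}_2$, with a nondegenerate invariant form $(\cdot,\cdot)$, and fix $h\in\g$ with $(h,h)=1$. For $l\in\N$, denote by $V(l)$ the irreducible $\g$-module of dimension $2l+1$.

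Let $A=\C[x_1,\dots,x_d]$ and $\m=(x_1,\dots,x_d)$. The monomials $x^m$, with $m$ in $M=\N^d\setminus\{0\}$, form a basis of $\m$. The \emph{ray} of a primitive vector $z\in M$ is $\{z,2z,3z,\dots\}$, so that $M$ is the disjoint union of its rays. For a finite set $S\subset M$, let $\wt(S)$ be the sum of its elements, and let $l_z(S)$ be the number of its elements on the ray of $z$. We say that $S$ is:
\begin{enumerate}[$\bullet$]
\item \emph{stacked}, if it meets the ray of each $z$ in $\{z,2z,\dots,l_z(S)z\}$;
\item \emph{down-closed}, if $m\in S$, $m'\in M$ and $m-m'\in\N^d$ imply $m'\in S$;
\item \emph{balanced}, if $|S|$ is even and $2l_z(S)\le|S|$ for all $z$.
\end{enumerate}

A \emph{positive form} is a linear form $\theta$ on $\Z^d$ with positive integer coefficients. For $N\ge1$, let $\mu_N(\theta)$ be the least value of $\theta(\wt(S))$ over the subsets $S\subset M$ with $N$ elements. The sets that attain it are called \emph{$\theta$-minimal}. If $c$ is the largest value of $\theta$ on one of them, then they are exactly the sets
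\begin{equation} \label{eq:minimal}
S=U\cup I,\qquad U=\{m\in M\mid\theta(m)<c\},\qquad I\subseteq T=\{m\in M\mid\theta(m)=c\},
\end{equation}
where $I$ has $r=N-|U|\ge1$ elements. In particular they are down-closed, hence stacked. When all the coefficients of $\theta$ are $1$, we call $\theta(w)$ the \emph{total weight} of $w$ and write $\mu_N$ for $\mu_N(\theta)$.

\subsection{Homology of current algebras}

For a Lie algebra $\mathfrak a$, let $C(\mathfrak a)=\Lambda^\bullet\mathfrak a$, with the boundary
\[
\partial(\xi_1\wedge\dots\wedge\xi_N)=\sum_{i<j}(-1)^{i+j}[\xi_i,\xi_j]\wedge\xi_1\wedge\dots\widehat{\xi_i}\dots\widehat{\xi_j}\dots\wedge\xi_N .
\]
If a dot denotes the adjoint action, then $\partial(\xi\wedge\eta)=-\xi\cdot\eta-\xi\wedge\partial\eta$ for $\xi\in\mathfrak a$ and $\eta\in C(\mathfrak a)$.

Put $\n=\g\otimes\m$. The complex $C(\n)$ is graded by weights $w\in\N^d$, and its components $C(\n)_w$ are finite dimensional. Since $\g\otimes A=\g\ltimes\n$, we have
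\[
\h_N(\g\otimes A,\g)_w\cong\h_N(\n)_w^\g .
\]
We write $\h^N(\g\otimes A,\g)_w$ for the dual space, which is the relative cohomology of weight $w$. The absolute cohomology is the tensor product of the relative one with $\h^\bullet(\g)$. We will use the following case of the theorem of Garland and Lepowsky.

\begin{theorem}[\cite{GL76}] \label{thm:GL}
For each $l\ge0$, the $\g$-module $\h_l(\g\otimes t\C[t])$ is isomorphic to $V(l)$ and is concentrated in $t$-degree $l(l+1)/2$.
\end{theorem}

\subsection{Tautological classes} \label{ss:taut}

For a skew-symmetric bilinear form $\omega$ on $\C^d$ and $m\in M$, define
\begin{equation} \label{eq:cocycle}
s_m(\xi\otimes x^a,\eta\otimes x^b)=(\xi,\eta)\,\omega(a,b)\,\delta_{a+b,m}.
\end{equation}
This is a relative $2$-cocycle, because $\omega(a+b,e)+\omega(b+e,a)+\omega(e+a,b)=0$. These are Kassel's cocycles \cite{Kas84}, attached to the graded dual of $\Omega^1_A/dA$. A relative class is \emph{tautological} if it is a polynomial in them.

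When $d=2$ we always take $\omega=\det$. In that case $s_m$ is the coefficient of $x^{m-(1,1)}dx_1\wedge dx_2$ in $(\xi,\eta)\,df\wedge dg$. Feigin's conjecture for $\mathfrak{sl}_2\otimes\C[x_1,x_2]$ states that every space $\h^N(\g\otimes A,\g)_w$ consists of tautological classes.

\subsection{Harmonic polynomials}

Identify $\g$ with $\mathfrak{so}_3$. It acts on $R=\C[y_1,y_2,y_3]$ by the components $L_1,L_2,L_3$ of $L=y\times\nabla$. Let $Q=y_1^2+y_2^2+y_3^2$, and let $\cH_l\cong V(l)$ be the space of harmonic forms of degree $l$. Then $R_n=\bigoplus_iQ^i\cH_{n-2i}$. All the coefficients in the classical linearization formula for a product of two Legendre polynomials are positive \cite[\S6.8]{AAR99}, so
\begin{equation} \label{eq:product}
\cH_k\cH_l=\bigoplus_{i=0}^{\min(k,l)}Q^i\cH_{k+l-2i}.
\end{equation}

For a sequence $\bl=(l_1,\dots,l_p)$ of positive integers, let $|\bl|$ be its sum and let $P_\bl=\cH_{l_1}\cdots\cH_{l_p}\subseteq R_{|\bl|}$. Let $I_k$ be the ideal generated by $\cH_k$.

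\begin{lemma} \label{lem:P}
Let $n=|\bl|$ and $k=\max\bl$. Then $P_\bl$ is the sum of the components $Q^i\cH_{n-2i}$ of $R_n$ with $n-2i\ge2k-n$. In particular, $P_\bl=(I_k)_n$, and $P_\bl=R_n$ if $n\ge2k-1$.
\end{lemma}

\begin{proof}
Start with $\cH_k$, multiply by the other factors one at a time, and apply \eqref{eq:product} at each step. The result depends only on $k$ and $n$, so it agrees with the one for $(k,1,\dots,1)$, which is $(I_k)_n$.
\end{proof}

\begin{lemma} \label{lem:linear}
The ideal $J_\bl$ generated by $P_\bl$ has only linear first syzygies. That is, the kernel of $P_\bl\otimes R\to J_\bl$ is generated by
\[
Z_\bl=\ker(P_\bl\otimes R_1\to R).
\]
\end{lemma}

\begin{proof}
The operator $\sum_ay_aL_a$ on $\cH_k\otimes R$, with $L_a$ acting on the first factor and $y_a$ on the second, is a skew-symmetric matrix of linear forms of size $2k+1$. Every nonzero element of $\g$ has a one-dimensional kernel on $V(k)$. Hence the submaximal Pfaffians of this matrix vanish simultaneously only at the origin, and they generate an ideal of codimension three. By \cite[Theorem~2.1]{BE77}, the matrix is a presentation matrix of that ideal. The Pfaffians span a submodule of $R_k$ isomorphic to $V(k)$, which must be $\cH_k$. Therefore $\Tor_1^R(I_k,\C)$ lies in degree $k+1$.

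By Lemma~\ref{lem:P}, $J_\bl=(I_k)_{\ge n}$. The module $I_k/J_\bl$ lies in degrees at most $n-1$, so the Koszul complex shows that $\Tor_2^R(I_k/J_\bl,\C)$ lies in degrees at most $n+1$. By the long exact sequence, the same holds for $\Tor_1^R(J_\bl,\C)$.
\end{proof}

\section{The filtration by shapes} \label{s:shapes}

For a primitive $z\in M$, let $\n_z$ be the subalgebra of $\n$ spanned by the spaces $\g\otimes x^{iz}$, $i\ge1$. It is isomorphic to $\g\otimes t\C[t]$, and $\n=\bigoplus_z\n_z$ as a $\g$-module.

A \emph{shape} is a finitely supported function $\sigma$ from the primitive vectors of $M$ to $\N$. Its weight is $\sum_z\sigma(z)z$, and there are finitely many shapes of each weight. For $d=2$, a shape is a convex lattice path with edges $\sigma(z)z$. We have a decomposition of graded $\g$-modules
\[
C(\n)=\bigoplus_\sigma C_\sigma,\qquad C_\sigma=\bigotimes_zC(\n_z)_{\sigma(z)z},
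\]
and we give $C_\sigma$ the tensor product differential. A stacked set $S$ has the shape $\sigma_S(z)=l_z(S)(l_z(S)+1)/2$, whose weight is $\wt(S)$. By Theorem~\ref{thm:GL} and the K\"unneth formula,
\begin{equation} \label{eq:E1}
\h_N(C_\sigma)\cong
\begin{cases}
\bigotimes_zV(l_z(S)), & \text{if $\sigma=\sigma_S$ for a stacked set $S$ with $|S|=N$},\\
0, & \text{otherwise}.
\end{cases}
\end{equation}

A \emph{move} changes a shape $\sigma$ as follows. Choose $z\ne z'$ and integers $1\le i\le\sigma(z)$, $1\le j\le\sigma(z')$, and write $iz+jz'=kz''$ with $z''$ primitive. Then subtract $i$ from $\sigma(z)$, subtract $j$ from $\sigma(z')$, and add $k$ to $\sigma(z'')$. Write $\sigma'\le\sigma$ if $\sigma'$ is obtained from $\sigma$ by a sequence of moves.

For a convex, positively homogeneous function $\phi$ on $\mathbb R_{\ge0}^d$, put $\phi(\sigma)=\sum_z\sigma(z)\phi(z)$. A move never increases $\phi(\sigma)$, and it strictly decreases it when $\phi$ is the Euclidean norm. Thus $\le$ is a partial order.

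The brackets within one ray give the differential of $C_\sigma$, while a bracket between two different rays changes the shape by a move. Consequently, for each lower set $\cD$ of shapes, $C_\cD=\bigoplus_{\sigma\in\cD}C_\sigma$ is a subcomplex of $C(\n)$.

\begin{lemma} \label{lem:lower}
Let $\cD'\subseteq\cD$ be finite lower sets of shapes. If $\h_N(C_\sigma)=0$ for all $\sigma\in\cD\setminus\cD'$, then $\h_N(C_\cD/C_{\cD'})=0$.
\end{lemma}

\begin{proof}
Add the elements of $\cD\setminus\cD'$ to $\cD'$ one at a time, in an order compatible with $\le$. This filters $C_\cD/C_{\cD'}$ by subcomplexes, with the complexes $C_\sigma$ as successive quotients.
\end{proof}

\begin{theorem} \label{thm:vanishing}
If $\h_N(\g\otimes\m)_w\ne0$, then $w=\wt(S)$ for some stacked set $S\subset M$ with $N$ elements. In particular, for every positive form $\theta$,
\[
\h^N(\g\otimes A,\g)_w=0\quad\text{whenever}\quad\theta(w)<\mu_N(\theta).
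\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:lower} with $\cD'$ empty and $\cD$ the set of all shapes of weight $w$, and use \eqref{eq:E1}.
\end{proof}

\section{Products of harmonic polynomials} \label{s:harmonic}

\subsection{Aligned sequences}

For a sequence $\bl=(l_1,\dots,l_p)$ of positive integers, put $\cH_\bl=\cH_{l_1}\otimes\dots\otimes\cH_{l_p}$. For $l\ge1$, each of the modules $\cH_1\otimes\cH_l$ and $\cH_l\otimes\cH_1$ has a unique submodule isomorphic to $V(l)$. By \eqref{eq:product}, this submodule is the kernel of the multiplication map to $R$.

\begin{definition}
For each pair of adjacent entries of $\bl$ of the form $(1,l)$ or $(l,1)$, consider the subspace of $\cH_\bl$ obtained by replacing the two corresponding factors by their submodule $V(l)$. Let $\bH_\bl$ be the quotient of $\cH_\bl$ by the sum of these subspaces. We say that $\bl$ is \emph{aligned} if the surjection $\bH_\bl\to P_\bl$ given by multiplication is injective.
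\end{definition}

The sequences $(l)$, $(1,l)$ and $(l,1)$ are aligned, and the reverse of an aligned sequence is aligned.

\begin{lemma} \label{lem:three}
The sequence $(1,l,1)$ is aligned for every $l\ge1$.
\end{lemma}

\begin{proof}
Identify $\cH_1\otimes\cH_l$ with the space of vectors $f=(f_1,f_2,f_3)$ with entries in $\cH_l$. The submodule $V(l)$ of $\cH_l\otimes\cH_1$ consists of the tensors $\sum_aL_ag\otimes y_a$. Hence $\bH_{(1,l,1)}$ is the cokernel of the equivariant map
\[
\Theta\colon\cH_1\otimes\cH_l\to P_{(1,l)}\otimes\cH_1,\qquad
\Theta(f)=\Big(\sum_by_bL_af_b\Big)_{a}=L(y\cdot f)-y\times f .
\]
On the three irreducible components of the source, $\Theta$ is given by
\begin{align*}
\nabla g&\longmapsto l\,Lg, && g\in\cH_{l+1},\\
Lg&\longmapsto Q\nabla g-l\,g\,y, && g\in\cH_l,\\
(2l-1)g\,y-Q\nabla g&\longmapsto(l+1)\,Q\,Lg, && g\in\cH_{l-1}.
\end{align*}
The first two maps are nonzero, and the third is nonzero exactly when $l\ge2$. The target has dimension $3(4l+2)$. So the cokernel has dimension $6l+3$ if $l\ge2$, and $10$ if $l=1$. By Lemma~\ref{lem:P}, these are the dimensions of $P_{(1,l,1)}$.
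\end{proof}

\begin{lemma} \label{lem:glue}
Let $\ba,\bb$ be nonempty sequences such that $(\ba,1)$ and $(1,\bb)$ are aligned, and let $\bl=(\ba,1,\bb)$. Then the kernel of $\bH_\bl\to P_\bl$ is isomorphic, as a $\g$-module, to a subquotient of $Z_\bb\otimes(R_{|\ba|}/P_\ba)$.
\end{lemma}

\begin{proof}
Every adjacent pair of $\bl$ lies in $(\ba,1)$ or in $(1,\bb)$. Since both sequences are aligned,
\[
\bH_\bl\cong(P_\ba\otimes R_1\otimes P_\bb)\big/(Z_\ba\otimes P_\bb+P_\ba\otimes Z_\bb)\cong(J_\ba\otimes_RJ_\bb)_{|\bl|}.
\]
The kernel of $J_\ba\otimes_RJ_\bb\to R$ is $\Tor_1^R(R/J_\ba,J_\bb)$. By Lemma~\ref{lem:linear}, this is a subquotient of $Z_\bb\otimes R/J_\ba$, where $Z_\bb$ has degree $|\bb|+1$. Now take the component of degree $|\bl|=|\ba|+|\bb|+1$.
\end{proof}

\subsection{Sequences attached to down-closed sets} \label{ss:fans}

\begin{center}\textit{
In this subsection and in Section~\ref{s:corners}, the number of variables is $d=2$.
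}\end{center}

Let $S\subset M$ be finite and down-closed. Start with the standard basis $(e_1,e_2)$. Whenever a pair $(u,v)$ satisfies $u+v\in S$, \emph{split} it into $(u,u+v)$ and $(u+v,v)$. This process terminates, and all the pairs that occur are bases of $\Z^2$. We call the pairs that remain unsplit the \emph{corners} of $S$.

The lattice points in the interior of the cone spanned by a pair $(u,v)$ are the points $iu+jv$ with $i,j\ge1$. So the cone of a corner has no point of $S$ in its interior. The cones of the corners therefore form a fan $\Sigma(S)$, whose rays are the two axes and the rays that meet $S$. If $S\subseteq S'$, then $\Sigma(S')$ refines $\Sigma(S)$.

Let $\bl(S)$ be the sequence of the nonzero numbers $l_z(S)$, ordered by the slope of $z$. If $S$ meets at least two rays, then it contains $e_1$ and $e_2$, and the adjacent pairs of entries of $\bl(S)$ correspond to the corners of $S$. For each pair $(u,v)$ that is split in the process, the \emph{block} of $(u,v)$ is the part of $\bl(S)$ coming from the rays in the interior of its cone.

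\begin{lemma} \label{lem:blocks}
Let $\bl$ be the block of $(u,v)$, and let $k=l_{u+v}(S)$. Then $\bl$ begins and ends with $1$, $\max\bl=k$ and $|\bl|\ge3k-2$. Moreover, $\bl$ is aligned.
\end{lemma}

\begin{proof}
The interior ray next to $u$ is that of $v+ju$, where $j\ge1$ is maximal with $v+ju\in S$. Since $v+(j+1)u\notin S$ and $S$ is down-closed, $2(v+ju)\notin S$. So $\bl$ begins with $1$, and by symmetry it ends with $1$. Put $z=u+v$. Every interior primitive vector $z'$ satisfies $z'-z\in\N^2$, so $\max\bl=k$. Besides $z,\dots,kz$, the set $S$ contains $u+jz$ and $v+jz$ for $1\le j<k$. Hence $|\bl|\ge3k-2$.

It follows from Lemma~\ref{lem:P} that, if $(\ba,1)$ is a block with $\ba$ nonempty, then $P_\ba=R_{|\ba|}$. Indeed, this is clear if $k=1$, and otherwise $|\ba|\ge3k-3\ge2k-1$. Lemma~\ref{lem:glue} then gives the following statement, which is trivial when $\ba$ is empty:
\begin{equation} \label{eq:absorb}
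\text{if $(\ba,1)$ is an aligned block and $(1,\bb)$ is aligned, then $(\ba,1,\bb)$ is aligned.}
\end{equation}
Its mirror image holds as well.

We now prove that $\bl$ is aligned, by induction on its length. Write $\bl=(\bl',k,\bl'')$, where each of $\bl'$ and $\bl''$ is empty or a shorter block. If both are empty, there is nothing to prove. If exactly one is empty, apply \eqref{eq:absorb} to $(1,k)$, or its mirror image to $(k,1)$. If neither is empty, then $(\bl',k,1)$ is aligned by Lemma~\ref{lem:three} and \eqref{eq:absorb}. The mirror image of \eqref{eq:absorb}, applied to the block $\bl''$, now shows that $\bl$ is aligned.
\end{proof}

\begin{proposition} \label{prop:invariants}
Let $S\subset M$ be finite, nonempty and down-closed. Then $\dim\bH_{\bl(S)}^{\,\g}\le1$, and this space is zero unless $S$ is balanced.
\end{proposition}

\begin{proof}
Write $\bl=\bl(S)=(l_1,\dots,l_p)$. For $p\le2$ the claim follows from Schur's Lemma. Assume that $p\ge3$ and, by symmetry, that $l_1\le l_p$. As $S$ is down-closed, $l_p=\max\bl$.

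The sequence $(l_2,\dots,l_{p-1})$ is the block of $(e_1,e_2)$. By the mirror image of \eqref{eq:absorb}, the sequence $(l_1,\dots,l_{p-1})=(\ba,1)$ is aligned. Apply Lemma~\ref{lem:glue} with $\bb=(l_p)$, for which $Z_\bb\cong V(l_p)$. By Lemma~\ref{lem:P}, each constituent $V(j)$ of $R_{|\ba|}/P_\ba$ satisfies
\[
j<2\max\ba-|\ba|\le l_p .
\]
So the kernel of $\bH_\bl\to P_\bl$ has no invariants, and $\bH_\bl^{\,\g}$ embeds in $P_\bl^\g$. By Lemma~\ref{lem:P}, $P_\bl^\g$ is one-dimensional if $S$ is balanced, and zero otherwise.
\end{proof}

\section{Corner conditions} \label{s:corners}

We first find the condition that a single corner imposes on the leading term of a cycle. The proof uses the standard chain map from the homology of a Lie algebra with adjoint coefficients to its homology with trivial coefficients (see, for instance, \cite{Pir94}).

Let $u,v\in M$ be a basis of $\Z^2$, and let $\n_{uv}\subseteq\n$ be the subalgebra spanned by the weights in the closed cone of $(u,v)$. For $l\ge1$, put $n=l(l+1)/2$ and consider the complex $K=C(\n_{uv})_{nu+v}$. Projection onto the shape supported on $u$ and $v$ is a chain map $K\to C(\n_u)_{nu}\otimes(\g\otimes x^v)$. By Theorem~\ref{thm:GL}, it induces a map
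\[
\pi\colon\h_\bullet(K)\to V(l)\otimes V(1).
\]

\begin{lemma} \label{lem:corner}
The image of $\pi$ has no component isomorphic to $V(l)$.
\end{lemma}

\begin{proof}
Put $t=x^u$, so that $\n_u=\g\otimes t\C[t]$. The complex $K$ is spanned by chains $\xi x^v\wedge\eta$, with $\xi\in\g[t]$ and $\eta\in C(\n_u)$. By the formula for $\partial$, the map $\xi x^v\wedge\eta\mapsto\xi\wedge\eta$ is a chain map $K\to C(\g[t])$.

Let $\xi_1,\xi_2,\xi_3$ be a basis of $\g$, and write a cycle of $K$ as $\sum_a\xi_ax^v\wedge\eta_a+\gamma$, where $\gamma$ involves only elements $\xi\in\n_u$. The chains $\eta_a$ are cycles, and up to sign the image of our cycle under $\pi$ is $\sum_a[\eta_a]\otimes\xi_a$. Let $\bar\gamma\in C(\n_u)$ be the image of $\gamma$ in $C(\g[t])$. Then
\[
0=\partial\Big(\sum_a\xi_a\wedge\eta_a+\bar\gamma\Big)=-\sum_a\xi_a\cdot\eta_a+\partial\bar\gamma .
\]
So $\sum_a\xi_a\cdot[\eta_a]=0$. Thus the image of $\pi$ lies in the kernel of the action map $V(l)\otimes\g\to V(l)$. This map is nonzero because $l\ge1$, so its kernel contains no copy of $V(l)$.
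\end{proof}

Several $\theta$-minimal sets can have the same weight. The next lemma allows us to treat them one at a time.

\begin{lemma} \label{lem:separate}
Fix $\theta$ and $N$, and let $U$ be as in \eqref{eq:minimal}. There is a convex, positively homogeneous function $\psi$ on the quadrant that is linear on each cone of $\Sigma(U)$ and takes distinct values on the shapes of distinct $\theta$-minimal sets with $N$ elements.
\end{lemma}

\begin{proof}
Prescribe $\psi(z)$ at the primitive generators $z$ of the rays of $\Sigma(U)$, and extend linearly to each cone. Convexity follows from finitely many strict inequalities, which hold for $\psi(z)=\|z\|$. We may therefore choose the values $\psi(z)$ to be linearly independent over $\mathbb Q$.

Let $S=U\cup I$ be $\theta$-minimal. If $(u,v)$ is a corner of $U$, then $\theta(u+v)\ge c$, so the only point of $I$ that can lie in the interior of its cone is $u+v$. Hence $\psi(\sigma_S)=\sum_z\kappa_z\psi(z)$, where, with $l=l_z(U)$,
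\[
\kappa_z=l(l+1)/2+(l+1)\epsilon_z+\delta_z^-+\delta_z^+ .
\]
Here $\epsilon_z\in\{0,1\}$ records whether $(l+1)z\in I$, and $\delta_z^\pm\in\{0,1\}$ record whether $I$ meets the interiors of the two cones adjacent to $z$ (a missing cone contributes $0$).

If $l=0$, then $\theta(z)\ge c$ and $\delta_z^\pm=0$. If $l\ge1$, then $\kappa_z$ and $\delta_z^-$ determine $\epsilon_z$ and $\delta_z^+$, since $l+1\ge2$. Going through the rays in order of slope, we recover $I$ from the numbers $\kappa_z$, and hence from $\psi(\sigma_S)$.
\end{proof}

\begin{proposition} \label{prop:upper}
If $\theta(w)=\mu_N(\theta)$, then $\dim\h_N(\n)_w^\g$ is at most the number of balanced $\theta$-minimal sets with $N$ elements and weight $w$.
\end{proposition}

\begin{proof}
Let $S_1,\dots,S_p$ be all the $\theta$-minimal sets with $N$ elements and weight $w$, and let $\sigma_1,\dots,\sigma_p$ be their shapes. Number them so that $\psi(\sigma_1)<\dots<\psi(\sigma_p)$, with $\psi$ as in Lemma~\ref{lem:separate}. By \eqref{eq:E1}, these are the only shapes $\sigma$ of weight $w$ with $\h_N(C_\sigma)\ne0$.

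Let $\cD_j$ be the lower set generated by $\sigma_1,\dots,\sigma_j$, and put $\overline C_j=C_{\cD_j}/C_{\cD_{j-1}}$. By Lemma~\ref{lem:lower}, the map $\h_N(C_{\cD_p})\to\h_N(\n)_w$ is surjective. Therefore
\begin{equation} \label{eq:sum}
\dim\h_N(\n)_w^\g\le\sum_{j=1}^p\dim\h_N(\overline C_j)^\g .
\end{equation}
Since $\psi$ is monotone for $\le$, the shape $\sigma_j$ is the largest element of $\cD_j\setminus\cD_{j-1}$, and no other $\sigma_i$ belongs to that set. Applying Lemma~\ref{lem:lower} to the kernel of the projection $\overline C_j\to C_{\sigma_j}$, we obtain an injection
\begin{equation} \label{eq:leading}
\h_N(\overline C_j)\hookrightarrow\h_N(C_{\sigma_j})\cong\cH_{\bl(S_j)}^* .
\end{equation}
We claim that its image lies in the subspace $\bH_{\bl(S_j)}^{\,*}$. The proposition then follows from \eqref{eq:sum} and Proposition~\ref{prop:invariants}.

To prove the claim, consider an adjacent pair $(l,1)$ or $(1,l)$ of $\bl(S_j)$. It corresponds to a corner of $S_j$, whose two vectors we name so that $l_u(S_j)=l$ and $l_v(S_j)=1$. Let $\cE$ be the set of shapes of weight $w$ that agree with $\sigma_j$ outside the closed cone of $(u,v)$. These are exactly the shapes obtained from $\sigma_j$ by moves inside that cone. The cone is contained in a cone of $\Sigma(U)$, so $\psi$ is constant on $\cE$. Hence $\cE\subseteq\cD_j\setminus\cD_{j-1}$.

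Let $\phi$ be the function that equals the Euclidean norm outside the cone and is linear on it, with $\phi(u)=\|u\|$ and $\phi(v)=\|v\|$. It is convex. A move preserves $\phi$ if both of its rays lie in the closed cone, and strictly decreases $\phi$ otherwise. So $\cE$ consists of the shapes $\sigma\le\sigma_j$ with $\phi(\sigma)=\phi(\sigma_j)$. It follows that $\bigoplus_{\sigma\in\cE}C_\sigma$ is a quotient complex of $\overline C_j$, and that it is isomorphic to the tensor product of complexes
\[
K\otimes\bigotimes_{z\ne u,v}C(\n_z)_{\sigma_j(z)z},
\]
with $K$ as in Lemma~\ref{lem:corner}. The projection $\overline C_j\to C_{\sigma_j}$ factors through this quotient. By the K\"unneth formula and Lemma~\ref{lem:corner}, the image of \eqref{eq:leading} has no component $V(l)$ in the two tensor factors indexed by $u$ and $v$. This proves the claim.
\end{proof}

\section{Pfaffians} \label{s:pfaffians}

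For a set $S\subset M$ with $2n$ elements, the chain
\[
\gamma_S=\bigwedge_{m\in S}h\otimes x^m
\]
is a cycle, since its factors commute. Let $X_m$, $m\in M$, be indeterminates. By \eqref{eq:cocycle},
\begin{equation} \label{eq:pairing}
\Big\langle\Big(\sum_mX_ms_m\Big)^n,\gamma_S\Big\rangle=n!\,\Pf(S),\qquad
\Pf(S)=\Pf\big(\omega(a,b)X_{a+b}\big)_{a,b\in S}.
\end{equation}
Both $\gamma_S$ and $\Pf(S)$ depend on an ordering of $S$, but only through a sign.

\begin{lemma} \label{lem:nonzero}
Let $d\ge2$, and suppose that $\omega(a,b)\ne0$ for all $a,b\in S$ on different rays. If $S$ is balanced, then $\Pf(S)\ne0$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Fix a total order on $\Z^d$ compatible with addition. If some ray contains $n$ elements of $S$, choose such a ray. Otherwise, choose the ray of the largest element of $S$. Let $a$ be the largest element of $S$ on the chosen ray, and let $b$ be the largest element of $S$ off it.

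Only the perfect matchings of $S$ that pair elements of different rays contribute to $\Pf(S)$. In the first case, every pair in such a matching has one element on the chosen ray and one off it. In the second case, every pair has an element off the ray, and $a$ is the largest element of $S$. In both cases, the only pair with sum $a+b$ that can occur is $\{a,b\}$. So the coefficient of $X_{a+b}$ in $\Pf(S)$ is $\pm\omega(a,b)\Pf(S\setminus\{a,b\})$. The set $S\setminus\{a,b\}$ is balanced, so this coefficient is nonzero.
\end{proof}

\begin{proposition} \label{prop:independent}
Let $d=2$. The polynomials $\Pf(S)$, where $S$ runs over the balanced $\theta$-minimal sets with $N$ elements, are linearly independent.
\end{proposition}

\begin{proof}
We may assume that $N$ is even, and we use induction on $N$. Write $\theta=(\alpha,\beta)$ and assume, by symmetry, that $\alpha\le\beta$. We keep the notation of \eqref{eq:minimal} and put $\tau=|T|$.

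If $X_m$ is given weight $m$, then $\Pf(S)$ is homogeneous of weight $\wt(S)$. For $r\in\{1,\tau-1,\tau\}$ the set $S$ is determined by its weight, and the result follows from Lemma~\ref{lem:nonzero}. So assume that $2\le r\le\tau-2$. Then $\tau\ge4$, and $c\ge(\tau-1)\beta$ because the points of $T$ have distinct second coordinates.

We first show that
\begin{equation} \label{eq:remainder}
U\setminus J\text{ is balanced for every subset }J\subseteq U\text{ with }r\text{ elements}.
\end{equation}
The ray with most elements of $U$ is the first axis, and their number $l$ satisfies $l<c/\alpha$. The number of elements of $U$ off that axis is at least
\[
\sum_{j=1}^{\tau-1}\frac{c-j\beta}{\alpha}\ge\frac{(\tau-2)c}{2\alpha}\ge\frac c\alpha+\tau-4>l+\tau-4 .
\]
So $|U\setminus J|\ge2l+\tau-3-r\ge2l-1$. Since $|U\setminus J|=N-2r$ is even, it is at least $2l$, which proves \eqref{eq:remainder}.

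For the rest of the proof, set $X_m=0$ whenever $\theta(m)=2c$. This removes the entries of the matrix in \eqref{eq:pairing} that pair two elements of $T$.

\smallskip
\emph{Case $\alpha<\beta$.} Order $\Z^2$ by $\theta$, breaking ties by the second coordinate, and order the monomials in the $X_m$ lexicographically. Let $q_1>\dots>q_r$ be the $r$ largest elements of $U$, and let $I=\{p_1>\dots>p_r\}$.

At least $\tau-2\ge r$ points $p\in T$ have both coordinates positive. For each of them, $p-e_1$ is a point of $U$ off the first axis with $\theta(p-e_1)=c-\alpha$. Hence $\theta(q_j)\ge c-\alpha$ for all $j$, and equality can hold only if $q_j$ is off the first axis. If $p_j$ and $q_j$ were on the same ray, then $p_j-q_j$ would be a point of $M$ with $\theta\le\alpha$, that is, $e_1$. Then $q_j$ would be on the first axis with $\theta(q_j)=c-\alpha$, which is impossible. So $\det(p_j,q_j)\ne0$.

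The largest variable in the matrix of $U\cup I$ is $X_{p_1+q_1}$, and it occurs only for the pair $\{p_1,q_1\}$. After these two elements are removed, the same is true of $X_{p_2+q_2}$, and so on. By \eqref{eq:remainder} and Lemma~\ref{lem:nonzero}, $\Pf(U\setminus\{q_1,\dots,q_r\})\ne0$. Thus the leading monomial of $\Pf(U\cup I)$ is $\prod_jX_{p_j+q_j}$ times a monomial that does not depend on $I$. It determines $I$, so these polynomials are linearly independent.

\smallskip
\emph{Case $\alpha=\beta$.} We may take $\theta=(1,1)$ and write $k=c$, so that $\tau=k+1$ and $k\ge3$. Let $T'\subset U$ consist of the $k$ points of total weight $k-1$. Let $\Delta_{I,J}$ denote the minors of the matrix $B=(\det(p,q)X_{p+q})_{p\in T,\,q\in T'}$. The part of $\Pf(U\cup I)$ of degree $r$ in the variables of total weight $2k-1$ is
\[
\sum_{J\subseteq T',\ |J|=r}\pm\,\Delta_{I,J}\Pf(U\setminus J),
\]
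where, for suitable orderings, the sign depends only on $J$. The sets $U\setminus J$ are $\theta$-minimal, and they are balanced by \eqref{eq:remainder}. By induction their Pfaffians are linearly independent, and they involve only variables of total weight at most $2k-2$. So a relation $\sum_It_I\Pf(U\cup I)=0$ implies that $\sum_It_I\Delta_{I,J}=0$ for all $J$.

Let $A_k\subset A$ be the space of forms of degree $k$, and regard $t=(t_I)$ as an element of $\Lambda^rA_k$. Numerical values of the variables of $B$ define a linear functional $X$ on the $2$-forms of weight $2k-1$. Then $B$ is the map $A_k\to A_{k-1}^*$ that sends $f$ to $g\mapsto X(df\wedge dg)$. We have shown that $(\Lambda^rB)t=0$ for every $X$. If $B$ is surjective, its kernel is a line $\C f$, and it follows that $t\wedge f=0$.

Surjective specializations exist. Take $X_{(k-1,k)}=1$ and all other variables zero. Then the column $q=(k-1-j,j)$ of $B$ has the single entry $(2k-1)j-k(k-1)$, in the row $p=(j,k-j)$. This entry is nonzero, since $2k-1>1$ is prime to $k(k-1)$.

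The set of the lines $\C f$ obtained in this way is therefore nonempty, and it is stable under $SL_2$. As $A_k$ is irreducible, these lines span $A_k$. So $t\wedge f=0$ for all $f\in A_k$, and $t=0$ because $r<\dim A_k$.
\end{proof}

\section{Extremal weights} \label{s:main}

We begin with the sharpness of Theorem~\ref{thm:vanishing} in any number of variables.

\begin{corollary} \label{cor:sharp}
Let $d\ge2$ and let $N\ge2$ be even. The least total weight occurring in $\h^N(\g\otimes A,\g)$ is $\mu_N$, the sum of the degrees of the $N$ nonconstant monomials of lowest degree. It is attained by a product of classes of degree two.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:vanishing} gives the lower bound. Let $S$ be a minimal set with $N$ elements for the total weight, and let $k$ be the largest total weight of its elements. Then $l_z(S)\le k$ for all $z$, and $N\ge k(k+1)/2$. As $N$ is even, this gives $N\ge2k$, so $S$ is balanced. For a generic $\omega$, Lemma~\ref{lem:nonzero} and \eqref{eq:pairing} give a product of $N/2$ cocycles $s_m$ that is nonzero on the cycle $\gamma_S$.
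\end{proof}

Now let $d=2$. By Theorem~\ref{thm:vanishing}, the weights of degree $N$ lie in the unbounded polygon
\[
\Pi_N=\{w\in\mathbb R_{\ge0}^2\mid\theta(w)\ge\mu_N(\theta)\text{ for all positive forms }\theta\}.
\]
Its two unbounded edges lie on the axes, where the relative cohomology vanishes in positive degrees by Theorem~\ref{thm:GL}. Every other boundary point satisfies $\theta(w)=\mu_N(\theta)$ for some $\theta$. The following theorem therefore describes the cohomology on the whole boundary.

\begin{theorem} \label{thm:main}
Let $A=\C[x_1,x_2]$ and $N\ge1$. Let $\theta$ be a positive form, and let $w\in\N^2$ satisfy $\theta(w)=\mu_N(\theta)$. Denote by $\mathcal B$ the set of balanced $\theta$-minimal sets with $N$ elements and weight $w$.
\begin{enumerate}[$(a)$]
\item The classes of the cycles $\gamma_S$, $S\in\mathcal B$, form a basis of $\h_N(\mathfrak{sl}_2\otimes A,\mathfrak{sl}_2)_w$. In particular, this space is zero if $N$ is odd.
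\item Every class in $\h^N(\mathfrak{sl}_2\otimes A,\mathfrak{sl}_2)_w$ is tautological.
\item A polynomial in the cocycles $s_m$, of cohomological degree $N$ and weight $w$, is a coboundary if and only if its restriction to $\C h\otimes A$ is zero.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:upper}, the homology and the cohomology in question have dimension at most $|\mathcal B|$. This settles the case of odd $N$, where $\mathcal B$ is empty.

For even $N$, consider the pairing between the tautological classes of degree $N$ and weight $w$ and the cycles $\gamma_S$, $S\in\mathcal B$. By \eqref{eq:pairing} and Proposition~\ref{prop:independent}, it has rank $|\mathcal B|$. So the classes of the $\gamma_S$ are linearly independent, and the tautological classes span a space of dimension at least $|\mathcal B|$. This proves $(a)$ and $(b)$.

Coboundaries vanish on an abelian subalgebra. Conversely, a cocycle that vanishes on $\C h\otimes A$ vanishes on the basis in $(a)$, so it is a coboundary. This proves $(c)$.
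\end{proof}

\begin{corollary} \label{cor:lowest}
Let $A=\C[x_1,x_2]$, and write $N=k(k+1)/2-1+r$ with $k\ge1$ and $1\le r\le k+1$. Then $\h_N(\g\otimes A,\g)$ vanishes in total weights below
\[
\mu_N=\frac{(k-1)k(k+1)}3+rk .
\]
Its component of total weight $\mu_N$ is zero if $N$ is odd. If $N$ is even, it is isomorphic to $\Lambda^rA_k$ as an $SL_2$-module, and the dual cohomology is tautological.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:vanishing} and~\ref{thm:main} with $\theta=(1,1)$. For even $N$, all the minimal sets are balanced, as in the proof of Corollary~\ref{cor:sharp}. The cycles $\gamma_S$ span $\Lambda^{N-r}(A_1\oplus\dots\oplus A_{k-1})\otimes\Lambda^rA_k$, whose first factor is one-dimensional.
\end{proof}

Table~\ref{table} lists the first cases.

\begin{table}[ht]
\begin{tabular}{lcccccccc}
\toprule
Degree $N$ & 2 & 4 & 6 & 8 & 10 & 12 & 14 & 16\\
\midrule
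Least total weight & 2 & 6 & 11 & 17 & 24 & 32 & 40 & 50\\
Dimension in that weight & 1 & 3 & 4 & 4 & 5 & 10 & 1 & 15\\
\bottomrule
\end{tabular}
\bigskip
\caption{The lowest components of $\h^N(\mathfrak{sl}_2\otimes\C[x_1,x_2],\mathfrak{sl}_2)$.} \label{table}
\end{table}

\begin{example}[Relations] \label{eg:cubic}
Let $d=2$, and put $s(p)=\sum s_m\,p^{m-(1,1)}$, summed over the $m$ with both coordinates positive. By Theorem~\ref{thm:vanishing}, every product of $n$ classes $s_m$ of total weight below $\mu_{2n}$ is zero. By Corollary~\ref{cor:sharp}, this bound cannot be improved.

For $n=2$ we recover $s_{(1,1)}^2=0$, the classical glueball relation of \cite{CDSW02} for $\mathfrak{sl}_2$. The derivations $\partial/\partial x_i$ act on the relative cohomology, so all the coefficients of $s(p)^2$ vanish as well.

For $n=3$ we obtain a relation that does not follow from these. Define a linear functional $\lambda$ on the cubic polynomials in the symbols $s_m$ by
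\[
\lambda\big(s(p_1)s(p_2)s(p_3)\big)=\det(p_2-p_1,\,p_3-p_1)^2 .
\]
The right side is symmetric and vanishes when $p_1=p_2$. So $\lambda$ is well defined and kills the ideal generated by the coefficients of $s(p)^2$. It is nonzero on some monomial of weight $(5,5)$. That monomial vanishes in cohomology, because $\mu_6=11$.
\end{example}

\begin{remark}
The proof of Proposition~\ref{prop:upper} uses the extremality of $w$ in two ways: every stacked set with $N$ elements and weight $w$ is down-closed, and these sets are separated by Lemma~\ref{lem:separate}. Neither property need hold in the interior of $\Pi_N$, and we make no claim about Feigin's conjecture there.
\end{remark}

\begin{thebibliography}{CDSW02}

\bibitem[AAR99]{AAR99} G.~E. Andrews, R.~Askey and R.~Roy, \emph{Special functions}, Cambridge University Press, 1999.

\bibitem[BE77]{BE77} D.~A. Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. \textbf{99} (1977), 447--485.

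\bibitem[BS12]{BS12} I.~Burban and O.~Schiffmann, \emph{On the Hall algebra of an elliptic curve, I}, Duke Math. J. \textbf{161} (2012), 1171--1231.

\bibitem[CDSW02]{CDSW02} F.~Cachazo, M.~R. Douglas, N.~Seiberg and E.~Witten, \emph{Chiral rings and anomalies in supersymmetric gauge theory}, J. High Energy Phys. (2002), no.~12, 071.

\bibitem[Cha26]{Cha26} C.-M. Chang, \emph{Super-Chevalley restriction and relative Lie algebra cohomology over the $2|3$ algebra}, arXiv:2604.23549.

\bibitem[CL23]{CL23} C.-M. Chang and Y.-H. Lin, \emph{Words to describe a black hole}, J. High Energy Phys. (2023), no.~2, 109.

\bibitem[CY13]{CY13} C.-M. Chang and X.~Yin, \emph{$1/16$ BPS states in $\mathcal N=4$ super-Yang--Mills theory}, Phys. Rev. D \textbf{88} (2013), 106005.

\bibitem[FGT08]{FGT08} S.~Fishel, I.~Grojnowski and C.~Teleman, \emph{The strong Macdonald conjecture and Hodge theory on the loop Grassmannian}, Ann. of Math. \textbf{168} (2008), 175--220.

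\bibitem[GL76]{GL76} H.~Garland and J.~Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. \textbf{34} (1976), 37--76.

\bibitem[HS06]{HS06} M.~Hutchings and M.~Sullivan, \emph{Rounding corners of polygons and the embedded contact homology of $T^3$}, Geom. Topol. \textbf{10} (2006), 169--266.

\bibitem[Kas84]{Kas84} C.~Kassel, \emph{K\"ahler differentials and coverings of complex simple Lie algebras extended over a commutative algebra}, J. Pure Appl. Algebra \textbf{34} (1984), 265--275.

\bibitem[Kha26]{Kha26} A.~Z. Khan, \emph{Lie algebra cohomology and Seiberg--Witten theory}, arXiv:2611.29713.

\bibitem[LQ84]{LQ84} J.-L. Loday and D.~Quillen, \emph{Cyclic homology and the Lie algebra homology of matrices}, Comment. Math. Helv. \textbf{59} (1984), 565--591.

\bibitem[Pir94]{Pir94} T.~Pirashvili, \emph{On Leibniz homology}, Ann. Inst. Fourier \textbf{44} (1994), 401--411.

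\bibitem[Tel98]{Tel98} C.~Teleman, \emph{Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve}, Invent. Math. \textbf{134} (1998), 1--57.

\bibitem[Tel03]{Tel03} C.~Teleman, \emph{Some Hodge theory from Lie algebras}, arXiv:math/0312156.

\bibitem[Tsy83]{Tsy83} B.~L. Tsygan, \emph{The homology of matrix Lie algebras over rings and the Hochschild homology}, Uspekhi Mat. Nauk \textbf{38} (1983), no.~2, 217--218.

\end{thebibliography}

\end{document}
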